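\documentclass[11pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\sX}{{\sf X}}
\DeclareMathOperator{\rk}{rk}
\title{On Packing Reachability Mixed Arborescences\\ by Counting Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Matsuoka--Tanigawa~(2018) characterized, by a condition on families of bi-sets, the mixed graphs in which one can pack mixed arborescences, each spanning all vertices reachable from its root.
Their proof and the later ones are reductions to other packing and orientation theorems.
We give a short direct proof whose only outside ingredient is the submodularity of the rank function of a graphic matroid.
It rests on a single submodular function, defined on subgraphs by counting components.
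The proof also yields a characterization without bi-sets and a polynomial-time algorithm.
\end{abstract}

\section{Introduction}
The existence of disjoint spanning trees is governed by the partition condition of Tutte~\cite{Tutte1961} and Nash-Williams~\cite{NW1961}, and that of disjoint spanning arborescences by the cut condition of Edmonds~\cite{Edmonds1973}.
The two settings meet in a \emph{mixed graph} $F=(V;E,A)$, which has both a set $E$ of undirected edges and a set $A$ of arcs.
We call the members of $E\cup A$ \emph{links}; parallel links are allowed and loops are not.
A \emph{mixed path} (resp.\ an \emph{$r$-mixed arborescence}) is a subgraph that becomes a directed path (resp.\ a tree directed away from $r$) under some orientation of its edges.
A \emph{packing} is a collection of subgraphs no two of which share a link.

Frank~\cite{Frank1978} determined when a mixed graph has a packing of $k$ spanning $r$-mixed arborescences.
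In another direction, Kamiyama--Katoh--Takizawa~\cite{KKT2009} asked each arborescence to span only the vertices that its root can reach.
Below, $\rho_A(X)$ is the number of arcs entering $X$.
\begin{Thm}[Kamiyama--Katoh--Takizawa~\cite{KKT2009}]
\label{ThmKKT}
For vertices $r_1,\ldots,r_k$ of a directed graph $(V,A)$, write $U_i$ for the set of vertices that $r_i$ can reach.
One can pack an $r_i$-arborescence with vertex set $U_i$ for each $i$ exactly when $\rho_A(X)\geq|\{i\mid r_i\notin X,\ X\cap U_i\neq\emptyset\}|$ for all $X\subseteq V$.
\end{Thm}
Fortier--Kir\'aly--L\'eonard--Szigeti--Talon~\cite{FKLST2018} proposed combining the two extensions.

\medskip
\noindent\textbf{The Reachability Mixed Arborescence Packing Problem}.
The input is a mixed graph $F$ with roots $r_1,\ldots,r_k$, not necessarily distinct.
Let $U_i$ consist of the vertices to which $F$ has a mixed path from $r_i$.
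The task is to find a packing $T_1,\ldots,T_k$ in which $T_i$ is an $r_i$-mixed arborescence with vertex set $U_i$.

\medskip
Matsuoka--Tanigawa~\cite{MT2018} solved this problem by a characterization (the equivalence of (i) and (ii) in Theorem~\ref{ThmMain} below) and a polynomial-time algorithm.
This paper gives a simpler proof of both.
It uses no earlier packing or orientation theorem, not even Theorem~\ref{ThmKKT} or the theorem of Edmonds.

\section{Packing in mixed graphs and counting components}
The earlier proofs have several layers.
Matsuoka--Tanigawa~\cite{MT2018} pass to an intersecting supermodular bi-set function using lemmas of Kir\'aly--Szigeti--Tanigawa~\cite{KST2018}, convert it into set functions on auxiliary graphs, and then apply Frank's orientation theorem~\cite{Frank1978} and Theorem~\ref{ThmKKT}.
Three later proofs, which also cover matroid constraints, proceed by induction on the strong components of $F$.
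Gao--Yang~\cite{GY2021a} and Szigeti~\cite{Szigeti2023} define an intersecting supermodular function on one strong component by a maximization, apply Frank's orientation theorem, verify that the orientations fit together, and invoke a directed reachability packing theorem.
H\"orsch--Szigeti~\cite{HS2022} attach a gadget to one strong component and invoke a mixed packing theorem from~\cite{FKLST2018}.
In these three proofs, a further argument from~\cite{GY2021a} is needed to recover the condition of~\cite{MT2018}.

The layers are there because the right side of the inequality in Theorem~\ref{ThmKKT} lacks supermodularity.
We restore it by using subgraphs in place of vertex sets, and by counting the index $i$ once for every component inside $U_i$ that misses $r_i$.
Counting components is the familiar device behind the matroid proof of the tree packing theorem~\cite{Edmonds1965}.
Here it absorbs the reachability requirement as well, so the packing can be built in $F$ itself, one link at a time.

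We use the following terms.
An arc $uv$ \emph{goes} from $u$ to $v$ and has \emph{head} $v$.
An edge goes in both directions, and both of its ends are heads.
A link \emph{enters} $X\subseteq V$ if it goes from $V\setminus X$ to $X$, and \emph{leaves} $X$ if it enters $V\setminus X$.
For a family $\mathcal{P}$ of disjoint sets, $e_E(\mathcal{P})$ is the number of edges that enter at least one member of $\mathcal{P}$.
A \emph{bi-set} is a pair $\sX=(\sX_O,\sX_I)$ with $\sX_I\subseteq\sX_O\subseteq V$, and $\rho_A(\sX)$ is the number of arcs from $V\setminus\sX_O$ to $\sX_I$.

A subgraph $H$ has vertex set $V(H)$ and link set $L(H)$; it may be empty and need not be induced.
We write $H[U]$ for the subgraph of $H$ induced by $V(H)\cap U$.
A \emph{component} is a connected component, directions being ignored.
\emph{Strong components} are defined by mixed paths and regarded as vertex sets.
A \emph{source} of $H$ is a strong component of $H$ that no link of $H$ enters.
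Every vertex of $H$ can be reached in $H$ from a source.

\section{Characterization and Algorithm}
In Section~\ref{SubsecSubgraphs}, we pass from the bi-set condition of~\cite{MT2018} to the nonnegativity of a submodular function on subgraphs.
In Section~\ref{SubsecSmaller}, we show that nonnegativity can be maintained while an edge is oriented or an arc is given to an arborescence, and we obtain the algorithm.
The characterization follows in Section~\ref{SubsecCharacterization}.

\subsection{Reduction to a submodular function on subgraphs}
\label{SubsecSubgraphs}
An \emph{instance} is a mixed graph $F=(V;E,A)$ with sets $\emptyset\neq R_i\subseteq U_i\subseteq V$ $(i=1,\ldots,k)$ such that no link leaves any $U_i$.
One should think of $R_i$ as the set already reached by the $i$th arborescence; the original problem has $R_i=\{r_i\}$.
A \emph{solution} consists of disjoint link sets $L_1,\ldots,L_k$ such that each vertex of $U_i$ can be reached from $R_i$ by a mixed path with links in $L_i$.

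An \emph{atom} is a maximal set of vertices $v$ having the same index set $\{i\mid v\in U_i\}$.
The index set can only grow along a mixed path.
Hence every edge, and every strong component of a subgraph, lies inside one atom.
For a bi-set $\sX$, let
\[
p(\sX):=|\{i\mid \sX_I\subseteq U_i\setminus R_i,\ (\sX_O\setminus\sX_I)\cap U_i=\emptyset\}|.
\]
For a subgraph $H$ of $F$, let
\begin{align*}
d(H)&:=\text{the number of links outside $L(H)$ with a head in $V(H)$},\\
c_i(H)&:=\text{the number of components of $H[U_i]$ disjoint from $R_i$},\\
s_i(H)&:=\text{the number of sources of $H[U_i]$ disjoint from $R_i$}.
\end{align*}
Every component contains a source, so $s_i(H)\geq c_i(H)$.
The \emph{slack} of $H$ is
\[
\sigma(H):=d(H)-\sum_{i=1}^k c_i(H),
\]
and $H$ is \emph{tight} if $\sigma(H)=0$.
We consider two conditions on an instance.
For $R_i=\{r_i\}$, the first is the condition of~\cite{MT2018}.
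\begin{description}
\item[(B)] For every atom $\Gamma$ and all bi-sets $\sX^1,\ldots,\sX^t$ whose inner sets are nonempty, are pairwise disjoint, and satisfy $\sX^q_I=\sX^q_O\cap\Gamma$,
\begin{equation}
e_E(\{\sX^1_I,\ldots,\sX^t_I\})+\sum_{q=1}^t\rho_A(\sX^q)\geq\sum_{q=1}^t p(\sX^q). \label{EqB}
\end{equation}
\item[(C)] $\sigma(H)\geq0$ for every subgraph $H$ of $F$.
\end{description}

The next two proofs enlarge a set by the complement of a union of some of the $U_i$, a device also used in~\cite{HS2022}.

\begin{Lem}
\label{LemSources}
If {\rm(B)} holds, then $d(H)\geq\sum_i s_i(H)$ for every subgraph $H$.
In particular, {\rm(B)} implies {\rm(C)}.
\end{Lem}
\begin{proof}
Since no link leaves $U_i$, each source of $H[U_i]$ is a strong component of $H$.
For a strong component $X$ of $H$, let $J(X)$ be the set of indices $i$ such that $X$ is counted by $s_i(H)$.
If $J(X)\neq\emptyset$, define a bi-set $\sX$ by
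\[
\sX_I:=X,\qquad \sX_O:=X\cup\Bigl(V\setminus\bigcup_{i\in J(X)}U_i\Bigr).
\]
Then $p(\sX)\geq|J(X)|$, and $\sX_O$ meets the atom containing $X$ exactly in $X$.
Apply~\eqref{EqB} to these bi-sets, one atom at a time, and add the inequalities.
The right side is at least $\sum_X|J(X)|=\sum_i s_i(H)$.

On the left side, an edge entering $X$ is not in $H$, because $X$ is a strong component of $H$.
An arc counted by $\rho_A(\sX)$ enters $X$ from some $U_i$ with $i\in J(X)$, and it is not in $H$ because $X$ is a source of $H[U_i]$.
No link is counted twice, since the sets $X$ are disjoint and each edge lies in one atom.
Thus the left side is at most $d(H)$.
\end{proof}

Although $c_i$ ignores directions, in a tight subgraph it detects reachability.

\begin{Lem}
\label{LemReach}
Suppose that $E=\emptyset$ and {\rm(C)} holds.
If $H$ is tight and $v$ lies in a component of $H[U_i]$ that meets $R_i$, then $H$ contains a directed path from $R_i$ to $v$.
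\end{Lem}
\begin{proof}
We first check (B), which for $E=\emptyset$ follows once $\rho_A(\sX)\geq p(\sX)$ for each bi-set with $\sX_I\neq\emptyset$.
Let $J$ be the set of indices counted by $p(\sX)$, and let $Y:=\sX_I\cup(V\setminus\bigcup_{j\in J}U_j)$.
For $j\in J$ we have $Y\cap U_j=\sX_I$, and so $c_j(F[Y])\geq1$.
An arc entering $Y$ has its tail in $U_j\setminus\sX_I$ for some $j\in J$.
This tail is outside $\sX_O$, and the head is in $Y\cap U_j=\sX_I$.
Hence, by (C), $\rho_A(\sX)\geq d(F[Y])\geq|J|=p(\sX)$.

Now Lemma~\ref{LemSources} gives $\sum_j c_j(H)=d(H)\geq\sum_j s_j(H)$, which forces $s_i(H)=c_i(H)$.
Each component counted by $c_i(H)$ contains a source counted by $s_i(H)$, so no other component of $H[U_i]$ contains one.
Therefore a source of $H[U_i]$ from which $v$ is reachable must meet $R_i$.
\end{proof}

\begin{Lem}
\label{LemSubmodular}
In any instance, all subgraphs $G$ and $H$ satisfy
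\[
\sigma(G)+\sigma(H)\geq\sigma(G\cup H)+\sigma(G\cap H).
\]
The inequality is strict if an edge of $F$ joins $V(G)\setminus V(H)$ to $V(H)\setminus V(G)$.
\end{Lem}
\begin{proof}
Let $h(Z)$ be the number of links with a head in $Z\subseteq V$.
Checking one link at a time gives $h(Z)+h(Z')\geq h(Z\cup Z')+h(Z\cap Z')$, and an edge between $Z\setminus Z'$ and $Z'\setminus Z$ contributes $2$ to the left and $1$ to the right.
Let $\rk_i$ be the rank function of the graphic matroid of $F[U_i]$, with directions ignored and $R_i$ shrunk to one vertex.
Then $c_i(H)=|V(H)\cap(U_i\setminus R_i)|-\rk_i(L(H[U_i]))$, and hence
\begin{equation}
\sigma(H)=h(V(H))-|L(H)|+\sum_{i=1}^k\Bigl(\rk_i(L(H[U_i]))-|V(H)\cap(U_i\setminus R_i)|\Bigr). \label{EqRank}
\end{equation}
As functions of $H$, the terms with $h$ and $\rk_i$ are submodular, and the others are modular.
\end{proof}

\subsection{Reduction to a smaller instance}
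\label{SubsecSmaller}
Orienting edges one at a time is a standard method; see~\cite{GY2021b} for its use with subpartitions.
With subgraphs it takes one application of Lemma~\ref{LemSubmodular}.

\begin{Lem}
\label{LemOrient}
If {\rm(C)} holds, then any given edge can be oriented so that {\rm(C)} still holds.
\end{Lem}
\begin{proof}
Let $u$ and $v$ be the ends of the edge.
Orienting it from $u$ to $v$ lowers by one the slack of the subgraphs that contain $u$ but not $v$, and changes no other slack.
So if both orientations fail, then some tight $G$ contains $u$ but not $v$, and some tight $H$ contains $v$ but not $u$.
Lemma~\ref{LemSubmodular} gives $0>\sigma(G\cup H)+\sigma(G\cap H)$, contradicting (C).
\end{proof}

Once no edge is left, we grow the arborescences as in Lov\'asz's proof~\cite{Lovasz1976} of the Edmonds theorem.
The choice of the arc is modeled on that of Durand de Gevigney--Nguyen--Szigeti~\cite{DNS2013}.

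\begin{Lem}
\label{LemGrow}
Suppose that $E=\emptyset$, {\rm(C)} holds, and $R_i\neq U_i$.
Then there is an arc $a=uv$ leaving $R_i$ such that {\rm(C)} still holds after $v$ is added to $R_i$ and $a$ is deleted.
\end{Lem}
\begin{proof}
Since $d(F)=0$, (C) shows that $F$ is tight and $c_i(F)=0$.
By Lemma~\ref{LemReach}, all of $U_i$ is reachable from $R_i$, so $F$ has an arc leaving $R_i$.
Among the tight subgraphs that contain an arc leaving $R_i$, take a minimal one $H$, and let $a=uv$ be such an arc of $H$.
Note that $v\in U_i$.

First add $v$ to $R_i$ without deleting $a$, and let $\sigma'$ be the slack in this instance; the symbol $R_i$ will still denote the old set.
Then
\begin{equation}
\sigma'(G)=
\begin{cases}
\sigma(G)+1&\text{if $v$ lies in a component of $G[U_i]$ disjoint from $R_i$},\\
\sigma(G)&\text{otherwise}.
\end{cases}
\label{EqNewSlack}
\end{equation}
In particular, $\sigma'\geq0$ and $\sigma'(H)=0$.

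Deleting $a$ can now violate (C) only if some subgraph $G$ has $v\in V(G)$, $a\notin L(G)$, and $\sigma'(G)=0$.
In that case Lemma~\ref{LemSubmodular}, applied to $\sigma'$, gives $\sigma'(G\cap H)=0$.
By~\eqref{EqNewSlack}, $G\cap H$ is tight and the component of $(G\cap H)[U_i]$ containing $v$ meets $R_i$.
By Lemma~\ref{LemReach}, $G\cap H$ contains a path from $R_i$ to $v$, and hence an arc leaving $R_i$.
Since it does not contain $a$, this contradicts the minimality of $H$.
\end{proof}

\begin{Cor}
\label{CorSolution}
Every instance satisfying {\rm(C)} has a solution.
\end{Cor}
\begin{proof}
By repeated use of Lemma~\ref{LemOrient}, we may assume $E=\emptyset$.
We use induction on $|A|$.
If $R_i=U_i$ for all $i$, the empty sets form a solution.
Otherwise, take a solution of the instance produced by Lemma~\ref{LemGrow} and add $a$ to $L_i$.
\end{proof}

The argument translates into the following procedure.

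\medskip
\noindent\textbf{Algorithm} \textsc{Orient and Grow}
\begin{description}
\item[Step 1] Compute the sets $U_i$, and put $R_i:=\{r_i\}$ and $L_i:=\emptyset$. If (C) fails, report that there is no packing and stop.
\item[Step 2] Give each edge in turn an orientation that preserves (C).
\item[Step 3] While $R_i\neq U_i$ for some $i$, try the arcs leaving $R_i$ until an arc $uv$ as in Lemma~\ref{LemGrow} is found. Move it from the graph to $L_i$, and add $v$ to $R_i$.
\item[Step 4] Undo the orientation and return the subgraphs $(U_i,L_i)$.
\end{description}
The report in Step~1 is justified by Theorem~\ref{ThmMain} below, and Steps~2 and~3 succeed by Lemmas~\ref{LemOrient} and~\ref{LemGrow}.
Condition (C) is tested $O(|E\cup A|^2)$ times.
For the test we use the standard fact that a submodular function on the lower ideals of a given finite poset can be minimized in polynomial time from a value oracle~\cite[Chapters~45 and~49]{Schrijver2003}.
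The subgraphs of $F$ are the lower ideals of the poset on $V\cup E\cup A$ in which each link lies above its two ends, and $\sigma$ is evaluated by graph search.
Hence the algorithm runs in polynomial time.

\subsection{Characterization}
\label{SubsecCharacterization}
We can now prove the theorem of Matsuoka--Tanigawa~\cite[Theorem~4]{MT2018}, which is the equivalence of (i) and (ii), together with a third form.

\begin{Thm}
\label{ThmMain}
For vertices $r_1,\ldots,r_k$ of a mixed graph $F=(V;E,A)$, write $U_i$ for the set of vertices that $r_i$ can reach.
Then the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $F$ has a packing $T_1,\ldots,T_k$ in which $T_i$ is an $r_i$-mixed arborescence with vertex set $U_i$.
\item[\rm(ii)] Whenever the inner sets of bi-sets $\sX^1,\ldots,\sX^t$ form a subpartition $\mathcal{P}$ of an atom and every $\sX^q_O\setminus\sX^q_I$ avoids that atom,
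\[
e_E(\mathcal{P})+\sum_{q=1}^t\rho_A(\sX^q)\geq\sum_{q=1}^t|\{i\mid \sX^q_I\subseteq U_i\setminus\{r_i\},\ (\sX^q_O\setminus\sX^q_I)\cap U_i=\emptyset\}|.
\]
\item[\rm(iii)] For every subgraph $H$, the number of links outside $H$ with a head in $V(H)$ is at least the number of pairs $(i,K)$ in which $K$ is a component of $H[U_i]$ not containing $r_i$.
\end{enumerate}
\end{Thm}
\begin{proof}
For the instance with $R_i=\{r_i\}$, statements (ii) and (iii) are (B) and (C).

Assume (i), and orient each $T_i$ away from $r_i$.
For every pair $(q,i)$ counted on the right side in (ii), choose an arc of the oriented $T_i$ that enters $\sX^q_I$.
Its tail is in $U_i\setminus\sX^q_I$, and hence outside $\sX^q_O$, so the corresponding link is counted on the left side.
Distinct pairs give distinct links, because the $T_i$ share no link and the inner sets are disjoint.
Thus (ii) holds.

By Lemma~\ref{LemSources}, (ii) implies (iii).

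Assume (iii).
Corollary~\ref{CorSolution} gives a solution $L_1,\ldots,L_k$.
The set reachable from $r_i$ along $L_i$ is exactly $U_i$, so a search tree from $r_i$ in $L_i$ serves as $T_i$.
Thus (i) holds.
\end{proof}

\section{Concluding Remarks}
Formula~\eqref{EqRank} also handles the minimum weight version of the problem, whose tractability was noted in~\cite{MT2018}.
Let $m(v):=|\{i\mid v\in U_i\setminus\{r_i\}\}|$ and $N:=\sum_v m(v)$.
Consider two matroids on $E\cup A$.
The first is the union of the graphic matroids of the graphs $F[U_i]$.
The second is the transversal matroid in which a link set is independent if its members can be assigned to their heads with at most $m(v)$ going to each $v$.
The links of a packing as in (i) form a common independent set of size $N$.
Conversely, let $L$ be such a set, and keep only the links of $L$, with the same $U_i$ and with $R_i=\{r_i\}$.
In this instance every subgraph $H$ satisfies $|L(H)|\leq\sum_i\rk_i(L(H[U_i]))$ and $h(V(H))\geq\sum_{v\in V(H)}m(v)$.
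So (C) holds by~\eqref{EqRank}, and by Corollary~\ref{CorSolution} the set $L$ contains a packing, which must use all $N$ links.
Weighted matroid intersection~\cite[Chapter~41]{Schrijver2003} therefore finds a packing of minimum weight.
This use of matroid intersection goes back to Edmonds in the spanning case; see~\cite{KST2018,HS2022} for earlier versions with reachability.

We have not treated the extensions to matroid constraints on the roots and to mixed hypergraphs, for which we refer to~\cite{GY2021a,HS2022,Szigeti2023}.

\begin{thebibliography}{99}
\bibitem{DNS2013}
O. Durand de Gevigney, V.-H. Nguyen, and Z. Szigeti: Matroid-based packing of arborescences.
\textit{SIAM Journal on Discrete Mathematics}, \textbf{27}:567--574, 2013.
\bibitem{Edmonds1965}
J. Edmonds: Lehman's switching game and a theorem of Tutte and Nash-Williams.
\textit{Journal of Research of the National Bureau of Standards}, \textbf{69B}:73--77, 1965.
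\bibitem{Edmonds1973}
J. Edmonds: Edge-disjoint branchings.
In: R. Rustin (ed.), \textit{Combinatorial Algorithms}, 91--96, 1973.
\bibitem{FKLST2018}
Q. Fortier, Cs. Kir\'aly, M. L\'eonard, Z. Szigeti, and A. Talon: Old and new results on packing arborescences in directed hypergraphs.
\textit{Discrete Applied Mathematics}, \textbf{242}:26--33, 2018.
\bibitem{Frank1978}
A. Frank: On disjoint trees and arborescences.
\textit{Algebraic Methods in Graph Theory}, Colloquia Mathematica Societatis J\'anos Bolyai, \textbf{25}:159--169, 1978.
\bibitem{GY2021a}
H. Gao and D. Yang: Packing of maximal independent mixed arborescences.
arXiv:2003.04062, 2020.
\bibitem{GY2021b}
H. Gao and D. Yang: Packing of spanning mixed arborescences.
arXiv:2005.03218, 2020.
\bibitem{HS2022}
F. H\"orsch and Z. Szigeti: Reachability in arborescence packings.
arXiv:2006.16190, 2020.
\bibitem{KKT2009}
N. Kamiyama, N. Katoh, and A. Takizawa: Arc-disjoint in-trees in directed graphs.
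\textit{Combinatorica}, \textbf{29}:197--214, 2009.
\bibitem{KST2018}
Cs. Kir\'aly, Z. Szigeti, and S. Tanigawa: Packing of arborescences with matroid constraints via matroid intersection.
\textit{EGRES Technical Reports}, TR-2018-08, 2018.
\bibitem{Lovasz1976}
L. Lov\'asz: On two minimax theorems in graph.
\textit{Journal of Combinatorial Theory, Series B}, \textbf{21}:96--103, 1976.
\bibitem{MT2018}
T. Matsuoka and S. Tanigawa: On reachability mixed arborescence packing.
arXiv:1808.07332, 2018.
\bibitem{NW1961}
C. St. J. A. Nash-Williams: Edge-disjoint spanning trees of finite graphs.
\textit{Journal of the London Mathematical Society}, \textbf{36}:445--450, 1961.
\bibitem{Schrijver2003}
A. Schrijver: \textit{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.
\bibitem{Szigeti2023}
Z. Szigeti: Packing mixed hyperarborescences.
arXiv:2309.14513, 2023.
\bibitem{Tutte1961}
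W. T. Tutte: On the problem of decomposing a graph into $n$ connected factors.
\textit{Journal of the London Mathematical Society}, \textbf{36}:221--230, 1961.
\end{thebibliography}
\end{document}
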